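\documentclass[a4paper,11pt]{article}

\usepackage{mathrsfs,amsfonts,amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theoremst}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\proj}{proj}
\newcommand{\Csph}{\mathscr C_{\mathrm{sph}}}
\newcommand{\Rsph}{\mathrm{Res}_{\mathrm{sph}}}
\newcommand{\PR}{\mathbf P}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of boundary amenability for buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L\'ecureux's theorem that a locally compact group acting properly on a building acts amenably on its combinatorial compactification. The building need not be locally finite. The almost equivariant measures are defined directly in the building, by one formula, and come with an explicit rate of convergence.
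\end{abstract}

\section*{Introduction}

Amenable actions go back to Zimmer \cite{Zim}. In the topological version of the notion \cite{AR}, one asks for continuous maps from a $G$-space to the set $\PR(G)$ of probability measures on $G$ which are closer and closer to being equivariant. Such actions provide the boundary maps of rigidity theory. A finitely generated group admits one on a compact space exactly when it has Property (A) \cite{HR}.

For a group acting on a building $X$, a natural space to consider is the combinatorial compactification $\Csph(X)$ of Caprace and L\'ecureux \cite{CL}. It is compact if $X$ is locally finite, and is also called a bordification in general. Our purpose is to give a simple proof of the main result of \cite{Lec}.

\begin{theoremst}[L\'ecureux]
If a locally compact group $G$ acts properly by automorphisms on a building $X$, then its action on $\Csph(X)$ is topologically amenable.
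\end{theoremst}

As in \cite{Lec}, buildings have finite rank, and a continuous action is proper if the stabilisers of spherical residues are compact. We assume neither local finiteness nor countability.

Let us describe the earlier work. Robertson and Steger treated groups acting on buildings of type $\widetilde A_2$ \cite{RS}. L\'ecureux's proof starts from an embedding of the Coxeter complex into a product of trees, which rests on Selberg's lemma \cite{DJ}. He constructs measures on the trees, and brings their product back to the Coxeter complex by an inductively defined operator. He then averages over a finite quotient of the Weyl group and glues the measures coming from different apartments, using the theory of sectors of \cite{CL}. We know of no other proof of the full statement. Klisse \cite{Kl} applies it to a compactification of the Cayley graph of a Coxeter group. Lescure \cite{Les} obtains related nuclearity results for discrete groups acting on locally finite buildings, with the Coxeter case as an input.

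Our proof uses none of these constructions. Given a point $x$ and a spherical residue $R$, we intersect the convex hulls of $R$ and $y$ over all chambers $y$ in a ball around $x$:
\[
Z_k=B(x,r-k)\cap\bigcap_{y\in B(x,k)}\Conv(y,R).
\]
These sets decrease with $k$, and moving $x$ by one step amounts at worst to changing $k$ by one. The average of their uniform measures over $n$ values of $k$ is therefore almost independent of $x$, provided that they are non-empty and of size subexponential in $n$. For $r$ of order $n$, both conditions follow from one observation about convex subcomplexes of a CAT(0) complex, Lemma~\ref{helly}. The same lemma shows that the construction extends continuously to the boundary. Apart from elementary facts on apartments and projections, the only theorem about buildings that we need is that they are CAT(0).

Several of the ideas have been used before. The averaging is due to Kaimanovich \cite{Ka}, and is applied to trees in \cite{Lec}. \v Spakula and Wright \cite{SW} combined it with the polynomial growth of intervals to prove Property (A) for cube complexes, and their scheme is the closest to ours; see also \cite{BCGO} for systolic complexes and \cite{NS} for boundaries of cube complexes. The proof of Lemma~\ref{helly} adapts an argument of Dymara and Schick \cite[Lemma 2]{DS}, who contract a ball along geodesics until it is smaller than a Lebesgue number. Proposition~\ref{meet} is a quantitative form of the fact that sectors with the same endpoint intersect, which comes from \cite{CL}, as does the idea of describing boundary points by horofunctions.

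\medskip
\noindent{\bf Structure of the paper.} Sections~\ref{buildings} and~\ref{boundary} set up buildings and their boundary. Section~\ref{intersections} contains the geometric lemma and its three consequences. Section~\ref{amenability} gives two standard tools for amenability, with proofs, and Section~\ref{main} proves the theorem.

\section{Buildings}\label{buildings}

Throughout, $X$ is a building of type $(W,S)$ and of finite rank $l=\#S$. We regard it as a set of chambers with the gallery distance $d$. The distance between two sets of chambers is the least distance between their elements. All constants depend only on $(W,S)$.

\subsection{Projections and convex hulls}

Let $\Rsph(X)$ be the set of spherical residues, which includes the chambers and the panels. A chamber lies in at most $2^l$ residues. We use three standard facts \cite[Chapters 3--5]{AB}.

\begin{itemize}
\item[(B1)] For a chamber $x$ and a residue $P$, there is a chamber $\proj_P x\in P$ such that $d(x,z)=d(x,\proj_P x)+d(\proj_P x,z)$ for all $z\in P$.
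\item[(B2)] For residues $P$ and $R$, the set $\proj_P R=\{\proj_P c\mid c\in R\}$ is a residue. It consists of the chambers $z\in P$ with $d(z,R)=d(P,R)$.
\item[(B3)] Any two chambers $x,z$ lie in an apartment. In any such apartment, they are separated by exactly $d(x,z)$ walls, and the union of the minimal galleries of $X$ from $x$ to $z$ is the intersection of the roots (half-apartments) containing both.
\end{itemize}
In (B3), an empty intersection stands for the whole apartment.

\begin{definition}
For a chamber $x$ and $R\in\Rsph(X)$, put
\[
I(x,R)=\{z\in X\mid d(x,z)+d(z,R)=d(x,R)\}.
\]
The \emph{convex hull} $\Conv(x,R)$ is the set of spherical residues which meet $I(x,R)$.
\end{definition}

By (B1), every shortest gallery from $x$ to $R$ ends at $\proj_R x$. Hence $I(x,R)=I(x,\proj_R x)$, and both $x$ and $R$ belong to $\Conv(x,R)$.

\begin{lemma}\label{gate}
For a chamber $y$ and $P,R\in\Rsph(X)$, we have
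\[
d(y,R)\leq d(y,\proj_P R)+d(P,R),
\]
with equality if $P\in\Conv(y,R)$.
\end{lemma}

\begin{proof}
The inequality follows from (B2). If $z\in P\cap I(y,R)$, let $c=\proj_R z$ and $z'=\proj_P c$. By (B1),
\[
d(y,R)=d(y,z)+d(z,z')+d(z',c)\geq d(y,\proj_P R)+d(P,R).\qedhere
\]
\end{proof}

\begin{lemma}\label{count}
For chambers $x$ and $z$, we have $\#I(x,z)\leq(2d(x,z)+1)^l$.
\end{lemma}

\begin{proof}
Work in an apartment containing $x$ and $z$. Let $\Phi$ be the set of the $2d(x,z)$ roots whose wall separates them. To $y\in I(x,z)$, attach the set $\Phi_y$ of roots in $\Phi$ which contain $y$ and omit one of its $l$ neighbours. This set has at most $l$ elements, so it suffices to check that it determines $y$.

Let $y'\neq y$ be in $I(x,z)$. The first wall crossed by a minimal gallery from $y$ to $y'$ separates these two chambers, so it separates $x$ from $z$ by (B3). The side of this wall containing $y$ belongs to $\Phi_y$ and not to $\Phi_{y'}$.
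\end{proof}

\subsection{The geometric realisation}

Let $|X|$ be the simplicial complex whose vertices are the spherical residues and whose simplices are the chains for inclusion. A simplex has at most $l+1$ vertices. For a set of chambers $Y$, let $|Y|$ be the full subcomplex spanned by the spherical residues meeting $Y$.

By the theorem of Moussong and Davis \cite{Dav} (see also \cite[Chapter 12]{AB}), $|X|$ has an $\Aut(X)$-invariant piecewise Euclidean structure, with finitely many shapes of simplices, whose length metric $\rho$ is CAT(0). For each apartment $A$, the subcomplex $|A|$ is a convex copy of the Davis complex of $W$. For each root $\alpha$ of $A$, the subcomplex $|\alpha|$ is convex too, because its frontier in $|A|$ is the fixed set of a reflection, which is convex.

We write $B(x,r)$ for closed $\rho$-balls, and scale $\rho$ so that all simplices have diameter at most $1$. Every point of $|X|$ is then within distance $1$ of a chamber, and a spherical residue is within distance $1$ of each of its chambers. Since $W$ acts properly and cocompactly on its Davis complex, the \v Svarc--Milnor lemma \cite[I.8.19]{BH}, applied in an apartment, gives a constant $L$ such that
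\begin{equation}\label{qi}
d(x,y)\leq L(\rho(x,y)+1)\qquad\text{for all chambers }x,y.
\end{equation}

\begin{lemma}\label{convex}
The set $\Conv(x,R)$ is the vertex set of a convex subcomplex of $|X|$.
\end{lemma}

\begin{proof}
By (B3), $I(x,R)$ is the intersection of a family of sets $Y$, consisting of an apartment and some of its roots. A residue $P$ which meets each $Y$ also meets their intersection, since $\proj_P x$ lies in each $Y$ by (B1) and (B3). Thus $|I(x,R)|$ is the intersection of the convex subcomplexes $|Y|$.
\end{proof}

\section{Combinatorial boundary}\label{boundary}

Following \cite{CL}, we identify a spherical residue $R$ with the function $P\mapsto\proj_P R$.

\begin{definition}
The space $\Csph(X)$ is the closure of $\Rsph(X)$ in the product of discrete spaces $\prod_{P\in\Rsph(X)}\Rsph(P)$. An automorphism $g$ acts on it by $(g\xi)(P)=g(\xi(g^{-1}P))$.
\end{definition}

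We say that a function on $\Rsph(X)$ is \emph{constant near} $\xi\in\Csph(X)$ if it is constant on $U\cap\Rsph(X)$ for some open neighbourhood $U$ of $\xi$. A function which is constant near every $\xi$ extends uniquely to a locally constant function on $\Csph(X)$, because two open sets which meet have a residue in common.

\begin{lemma}\label{sector}
Let $x$ be a chamber and $r\geq1$. As functions of $R$, the set $\Conv(x,R)\cap B(x,r)$ and the projections of $R$ on the elements of this set are constant near every $\xi\in\Csph(X)$.
\end{lemma}

\begin{proof}
Put $E_0=\{x\}$. Form $E_{j+1}$ by adding to $E_j$ every chamber which is equal to $\xi(\sigma)$ for some panel $\sigma$ meeting $E_j$. These sets are finite. Fix an integer $N\geq L(r+2)$. The functions which agree with $\xi$ on the finitely many spherical residues meeting $E_N$ form an open neighbourhood $U$ of $\xi$. Let $R\in U\cap\Rsph(X)$.

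The set $I(x,R)$ consists of the chambers reached from $x$ by a gallery along which the distance to $R$ drops at each step. By (B2), a step from $z$ to $z'\neq z$ in a panel $\sigma$ lowers this distance if and only if $\proj_\sigma R=\{z'\}$. By induction, we get $E_j=\{z\in I(x,R)\mid d(x,z)\leq j\}$ for all $j\leq N$. By \eqref{qi}, the elements of $\Conv(x,R)\cap B(x,r)$ are therefore the spherical residues $P\in B(x,r)$ which meet $E_N$. For these, $\proj_P R=\xi(P)$.
\end{proof}

\section{Intersections of convex hulls}\label{intersections}

\subsection{A linear bound}

The following lemma is the main step of the proof.

\begin{lemma}\label{helly}
There is a constant $C\geq2$ with the following property. Let $x\in|X|$ and $r\geq1$. If the members of a family $(Y_i)$ of convex subcomplexes have a common vertex, and each of them meets $B(x,r)$, then they have a common vertex in $B(x,Cr)$.
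\end{lemma}

\begin{proof}
As there are finitely many shapes of simplices, the barycentric coordinates are uniformly Lipschitz functions on $|X|$. At any point, one of them is at least $1/(l+1)$. So there is a constant $\theta\in(0,1]$ such that every point $q$ is within distance $1$ of a vertex $v(q)$ whose coordinate is positive on the open ball of radius $\theta$ around $q$. Any subcomplex meeting this ball contains $v(q)$. Put $C=2/\theta$.

Suppose that $p$ is a common vertex with $D=\rho(x,p)>Cr$. Choose $y_i\in Y_i\cap B(x,r)$. Let $q$ and $q_i$ be the points reached from $p$ by travelling the fraction $2/D$ of the geodesics $[p,x]$ and $[p,y_i]$. Then $q_i\in Y_i$ by convexity, and the CAT(0) inequality gives
\[
\rho(q,q_i)\leq\frac2D\,\rho(x,y_i)\leq\frac{2r}{D}<\theta.
\]
Hence $v(q)$ is again a common vertex, and $\rho(x,v(q))\leq(D-2)+1=D-1$. Repeating this finitely many times, we reach $B(x,Cr)$.
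\end{proof}

\begin{definition}
For $x\in|X|$, $R\in\Rsph(X)$ and $k\geq1$, let $Q_k(x,R)$ be the intersection of the sets $\Conv(y,R)$, where $y$ runs over the chambers in $B(x,k)$.
\end{definition}

\begin{proposition}\label{meet}
The set $Q_k(x,R)$ meets $B(x,Ck)$.
\end{proposition}

\begin{proof}
Each $\Conv(y,R)$ contains $y$ and $R$. Apply Lemmas~\ref{convex} and~\ref{helly}.
\end{proof}

\subsection{Growth and continuity}

\begin{proposition}\label{growth}
There is a constant $M$ such that, for every chamber $x$, every $R\in\Rsph(X)$ and every $r\geq1$,
\[
\#\big(\Conv(x,R)\cap B(x,r)\big)\leq(Mr)^l.
\]
\end{proposition}

\begin{proof}
Let $c=\proj_R x$, so that $I(x,R)=I(x,c)$. Choose $P\in Q_{r+1}(x,c)$ with $\rho(x,P)\leq C(r+1)$, and let $z=\proj_P c$. By Lemma~\ref{gate}, $d(y,c)=d(y,z)+d(z,c)$ for every chamber $y\in B(x,r+1)$, including $x$ itself. If such a chamber $y$ lies in $I(x,c)$, then
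\[
d(x,y)+d(y,z)=d(x,c)-d(z,c)=d(x,z),
\]
so $y\in I(x,z)$. Every residue in $\Conv(x,R)\cap B(x,r)$ therefore meets $I(x,z)$. By Lemma~\ref{count}, there are at most $2^l(2d(x,z)+1)^l$ such residues. Finally, $d(x,z)\leq L(C(r+1)+2)$ by \eqref{qi}.
\end{proof}

When $X$ is not locally finite, $Q_k(x,R)$ may be an infinite intersection. Its bounded parts are nevertheless determined by finitely many projections of $R$.

\begin{proposition}\label{local}
Let $x\in|X|$ and $k,r\geq1$. The function $R\mapsto Q_k(x,R)\cap B(x,r)$ is constant near every $\xi\in\Csph(X)$.
\end{proposition}

\begin{proof}
Fix a chamber $o\in B(x,1)$, and put $h_R(y)=d(y,R)-d(o,R)$ for every chamber $y$. A spherical residue $P$ lies in $\Conv(y,R)$ if and only if $d(y,z)=h_R(y)-h_R(z)$ for some $z\in P$. Thus $Q_k(x,R)\cap B(x,r)$ is determined by the values of $h_R$ on the chambers of $B(o,t)$, where $t=k+r+2$.

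Let $y$ be one of these chambers. For $P\in\Conv(o,R)$, Lemma~\ref{gate} gives
\[
h_R(y)\leq d(y,\proj_P R)-d(o,\proj_P R),
\]
with equality if $P$ is also in $\Conv(y,R)$. By Proposition~\ref{meet}, some $P\in B(o,Ct)$ lies in both hulls. Hence
\[
h_R(y)=\min\big\{d(y,\proj_P R)-d(o,\proj_P R)\ \big|\ P\in\Conv(o,R)\cap B(o,Ct)\big\}.
\]
Lemma~\ref{sector} provides one neighbourhood of $\xi$ on which the right-hand side is independent of $R$, for all $y$ at once.
\end{proof}

\section{Amenability}\label{amenability}

We use the same definition as \cite{Lec}. The norm of a measure is its total variation.

\begin{definition}
A continuous action of a locally compact group $G$ on a space $Y$ is \emph{topologically amenable} if there are weak-$*$ continuous maps $m_n:Y\to\PR(G)$ such that $\Vert gm_n(\xi)-m_n(g\xi)\Vert\to0$, uniformly for $(g,\xi)$ in compact subsets of $G\times Y$.
\end{definition}

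For a proper action, it is enough to find measures on the building. This reduction is standard; compare \cite[Proposition 11]{Oz} and \cite[Section 4]{Lec}.

\begin{proposition}\label{criterion}
Let $G$ be a locally compact group acting properly on $X$. Suppose that there are $G$-equivariant maps $\mu_n:\Rsph(X)\times\Csph(X)\to\PR(\Rsph(X))$, locally constant in the second variable, with $\sup_\xi\Vert\mu_n(x,\xi)-\mu_n(y,\xi)\Vert\to0$ for all $x$ and $y$. Then $G$ acts topologically amenably on $\Csph(X)$.
\end{proposition}

\begin{proof}
Choose a representative in each $G$-orbit of $\Rsph(X)$. If $P_0$ represents the orbit of $P$, then $\{g\in G\mid gP_0=P\}$ is compact and open. Let $\nu_P$ be the normalised restriction of the left Haar measure to this set, so that $g\nu_P=\nu_{gP}$. Fix a chamber $o$ and put
\[
m_n(\xi)=\sum_P\mu_n(o,\xi)(P)\,\nu_P.
\]
This map is locally constant, and $\Vert gm_n(\xi)-m_n(g\xi)\Vert\leq\Vert\mu_n(go,g\xi)-\mu_n(o,g\xi)\Vert$. When $g$ ranges over a compact set, $go$ takes finitely many values, so the bound tends to $0$ uniformly in $g$ and $\xi$.
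\end{proof}

The second tool is a variant of Kaimanovich's averaging lemma \cite[Lemma 1.35]{Ka}. Write $u(Z)$ for the uniform probability measure on a non-empty finite set $Z$.

\begin{lemma}\label{average}
Let $Z_1\supset\dots\supset Z_{n+2}$ be non-empty finite sets, and let $Z_{k+1}\subset Z'_k\subset Z_{k-1}$ for $2\leq k\leq n+1$. Then
\[
\sum_{k=2}^{n+1}\Vert u(Z_k)-u(Z'_k)\Vert\leq4\log\#Z_1.
\]
\end{lemma}

\begin{proof}
Both $u(Z_k)$ and $u(Z'_k)$ give mass at least $1/\#Z_{k-1}$ to each point of $Z_{k+1}$. Hence
\[
\Vert u(Z_k)-u(Z'_k)\Vert\leq2\Big(1-\frac{\#Z_{k+1}}{\#Z_{k-1}}\Big)\leq2\big(\log\#Z_{k-1}-\log\#Z_{k+1}\big),
\]
and the sum telescopes.
\end{proof}

\section{Amenability for buildings}\label{main}

\begin{theorem}\label{measures}
For each $n\geq1$ there is an $\Aut(X)$-equivariant map
\[
\mu_n:\Rsph(X)\times\Csph(X)\to\PR(\Rsph(X)),
\]
locally constant in the second variable, such that for all $x$, $y$ and $\xi$,
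\[
\Vert\mu_n(x,\xi)-\mu_n(y,\xi)\Vert\leq\varepsilon_n\lceil\rho(x,y)\rceil,
\qquad\text{where }\ \varepsilon_n=\frac{4l}{n}\log\big(M(C+1)(n+2)\big).
\]
\end{theorem}

\begin{proof}
{\bf The measures.} Let $r=(C+1)(n+2)$. For $x\in|X|$, $R\in\Rsph(X)$ and $1\leq k\leq n+2$, put
\[
Z_k(x,R)=Q_k(x,R)\cap B(x,r-k).
\]
These sets decrease with $k$. They are non-empty by Proposition~\ref{meet}, since $r-k\geq Ck$. If $o$ is a chamber in $B(x,1)$, then $Z_1(x,R)\subset\Conv(o,R)\cap B(o,r)$, so $\#Z_1(x,R)\leq(Mr)^l$ by Proposition~\ref{growth}. Define
\[
\mu_n(x,R)=\frac1n\sum_{k=2}^{n+1}u\big(Z_k(x,R)\big).
\]
This formula involves no choice, so it is $\Aut(X)$-equivariant.

\medskip\noindent
{\bf Change of base point.} Suppose that $\rho(x,y)\leq1$. Then $B(x,k)\subset B(y,k+1)$ and $B(y,r-k-1)\subset B(x,r-k)$, so $Z_{k+1}(y,R)\subset Z_k(x,R)$. Together with the symmetric inclusion, this gives
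\[
Z_{k+1}(x,R)\subset Z_k(y,R)\subset Z_{k-1}(x,R)\qquad(2\leq k\leq n+1).
\]
By Lemma~\ref{average}, $\Vert\mu_n(x,R)-\mu_n(y,R)\Vert\leq\frac{4l}{n}\log(Mr)=\varepsilon_n$. For arbitrary $x$ and $y$, cut the geodesic $[x,y]$ into $\lceil\rho(x,y)\rceil$ pieces of length at most $1$.

\medskip\noindent
{\bf Extension to the boundary.} By Proposition~\ref{local}, the function $R\mapsto\mu_n(x,R)$ is constant near every point of $\Csph(X)$. It therefore has a locally constant extension to $\Csph(X)$. Equivariance and the estimate hold on the dense subset $\Rsph(X)$, hence everywhere.
\end{proof}

\begin{corollary}
Every locally compact group acting properly by automorphisms on a building $X$ acts topologically amenably on $\Csph(X)$.
\end{corollary}

\begin{proof}
Since $\varepsilon_n\to0$, the maps of Theorem~\ref{measures} satisfy the hypotheses of Proposition~\ref{criterion}.
\end{proof}

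\end{document}
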